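\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\title{Unicycles and watermelons off the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that counting the connected spanning subgraphs with exactly one cycle is $\sP$-complete, even for subgraphs of the two-layer square lattice. This answers an old question of network reliability theory. We derive it from a dichotomy for spanning forests with prescribed connections between a fixed number of sites: a linear combination of their partition functions either is a linear combination of Kirchhoff minors or is $\sP$-hard to evaluate. An explicit four-point relation decides between the two cases. It follows that the two-leg watermelon probability, the intensity and mean length of the loop-erased random walk, and the stationary sandpile density are all $\sP$-hard. We also determine the complexity of every Taylor coefficient of the Tutte polynomial at $(1,1)$. The proofs combine the all-minors matrix tree theorem with an expansion of forest partition functions in a rank-one perturbation of the Laplacian.
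\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Kirchhoff~\cite{Kirchhoff}, it has been known that a determinant counts the spanning trees of a graph. The two nearest relatives of a spanning tree are obtained by removing an edge and by adding one. The first operation gives a two-component forest. Liu and Chow~\cite{LC81} showed that forests with any fixed number of components can still be counted in polynomial time, see also~\cite{Myrvold}. The second operation gives a connected spanning subgraph with exactly one cycle, called a \emph{unicycle}. Planar duality exchanges the two notions, so unicycles in planar graphs are easy to count as well~\cite{LC83}.

For general graphs the question comes from the theory of network reliability~\cite{Colbourn}. The coefficients of the reliability polynomial of an $n$-vertex graph count connected spanning subgraphs with $n-1,n,n+1,\dots$ edges. The whole sequence is $\sP$-hard~\cite{PB}, and its first term is the Kirchhoff determinant. Whether the second term can be computed efficiently is a known open problem, see e.g.~\cite{CM}. It can also be put in terms of the Tutte polynomial $T(x,y)$. The point $(1,1)$ is one of the few easy points in the classification of Jaeger, Vertigan and Welsh~\cite{JVW}, and the number of unicycles is the derivative $\partial_yT(1,1)$, which that classification does not cover.

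The same number appears in statistical physics. By a theorem of Merino~\cite{Merino}, it determines the stationary density of the Abelian sandpile. Levine and Peres~\cite{LP} related it to the loop-erased random walk (LERW). On the square lattice, sandpile heights and LERW intensities were calculated in~\cite{Priezzhev,PPR,KW15}, and Kassel and Wilson~\cite{KaW} gave a formula for the sandpile density on an arbitrary planar graph. All these calculations depend on drawing the graph on a surface.

The role of the drawing is most visible for \emph{watermelons}, which are forests joining $k$ given sites to $k$ given roots in a prescribed order. The all-minors matrix tree theorem~\cite{Chaiken}, like Fomin's identity for LERW~\cite{Fomin}, gives only an alternating sum over the orders. A single watermelon is obtained when the geometry excludes the other terms. More generally, Kenyon and Wilson~\cite{KW11} computed all connection probabilities for sites on one face of a planar graph.

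Nurligareev and Povolotsky~\cite{NP} used the all-minors theorem to find watermelon probabilities near the boundary of the half-plane. For a closed boundary their Green function contains a divergent constant, common to all its entries. This is a rank-one perturbation, so every minor is an affine function of the constant. The probability is then the ratio of the coefficients of this constant in two determinants.

Here we turn this property of minors into a test. We perturb the Laplacian by a rank-one matrix and ask which combinations of forest partition functions remain affine in the perturbation. They turn out to be exactly the combinations of Kirchhoff minors. Every other combination has a quadratic term, governed by a single four-point interaction. We show that many copies of this interaction compute the permanent. This gives a complete classification, and the hardness of counting unicycles follows from it.

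Section~\ref{sec:results} contains the statements and a comparison with earlier work. In Section~\ref{sec:kirchhoff} we recall the matrix tree theorem, introduce an algebra for gluing forests and study rank-one perturbations. In Section~\ref{sec:permanent} we find the permanent among the coefficients of a two-leg watermelon partition function. Section~\ref{sec:hardness} removes the auxiliary weights and finishes the proofs.

\section{Spanning forests, unicycles and LERW}\label{sec:results}

\subsection{Definitions and results}

Graphs $\G=(V,E)$ are finite and undirected. Multiple edges are allowed and loops are not. Every edge has a weight $w(e)$, equal to $1$ unless stated otherwise, and the weight of an edge set $F$ is $W(F)=\prod_{e\in F}w(e)$. By a \emph{two-layer graph} we mean a finite connected subgraph of the lattice $\mathbb{Z}^2\times\{0,1\}$, not necessarily induced, with unit weights and maximum degree at most three. Hardness always refers to polynomial-time Turing reductions.

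Let $U_\G$ be the total weight of the unicycles of $\G$, that is, of its connected spanning subgraphs with $|V|$ edges. For connected $\G$, let $N_{p,q}(\G)$ be the number of spanning subgraphs with $p+1$ components and $q$ independent cycles. Then
\begin{equation}\label{eq:tutte}
 T_\G(1+x,1+y)=\sum_{p,q\geqslant0}N_{p,q}(\G)\,x^py^q .
\end{equation}
Thus $N_{0,0}$ counts spanning trees and $N_{0,1}$ counts unicycles.

\begin{theorem}\label{th:unicycles}
Counting unicycles is $\sP$-complete, even for two-layer graphs. Moreover, for all fixed $p\geqslant0$ and $q\geqslant1$, computing $N_{p,q}$ for simple connected graphs is $\sP$-complete.
\end{theorem}

The numbers $N_{p,0}$ are computable in polynomial time for fixed $p$~\cite{LC81,Myrvold}. Hence the theorem settles the complexity of every coefficient in~\eqref{eq:tutte}.

Now distinguish $m\geqslant1$ vertices, called \emph{terminals}, and identify them with $[m]=\{1,\dots,m\}$. For a set partition $\pi$ of $[m]$, let $Z_\G(\pi)$ be the total weight of the spanning forests in which every component contains a terminal and the components divide the terminals according to $\pi$. We separate blocks by bars. For example, $Z_\G(i_1j_1|\dots|i_kj_k|\partial)$ is the partition function of $k$-leg watermelons with a boundary wired into one site $\partial$.

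An \emph{observable} is a rational-valued function $\varphi$ on the partitions of $[m]$. Its value on a graph is
\[
 Z_\G(\varphi)=\sum_\pi\varphi(\pi)Z_\G(\pi).
\]
Let $\Delta$ be the Laplacian of $\G$, with the terminals listed first. For $I,J\subseteq[m]$ with $|I|=|J|\geqslant1$, the \emph{Kirchhoff minor} $\Delta(I,J)$ is the determinant left after deleting the rows $I$ and the columns $J$. By Theorem~\ref{th:allminors} below, it equals $Z_\G(\varphi_{I,J})$ for an observable $\varphi_{I,J}$ that does not depend on $\G$. We call $\varphi$ \emph{determinantal} if it is a linear combination of the $\varphi_{I,J}$.

Take any partition of $[m]$ and four distinct blocks $A,B,C,D$ of it. Write $AB|CD$ for the result of merging $A$ with $B$ and $C$ with $D$, and $ABC|D$ for the result of merging $A$, $B$ and $C$. The remaining blocks are left as they are. The corresponding \emph{four-point relation} is
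\begin{multline}\label{eq:fourpoint}
 \varphi(AB|CD)+\varphi(AC|BD)+\varphi(AD|BC)\\
 =\varphi(ABC|D)+\varphi(ABD|C)+\varphi(ACD|B)+\varphi(BCD|A).
\end{multline}

\begin{theorem}\label{th:dichotomy}
Fix $m$ and an observable $\varphi$.
\begin{enumerate}
 \item If $\varphi$ satisfies all the relations~\eqref{eq:fourpoint}, then it is determinantal. In this case $Z_\G(\varphi)$ is computable in polynomial time for all graphs with rational weights.
 \item Otherwise, computing $Z_\G(\varphi)$ is $\sP$-hard, even for two-layer graphs whose terminals have degree one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:applications}
The following quantities are $\sP$-hard to compute for two-layer graphs:
\begin{enumerate}
 \item $Z_\G(\pi)$, for any fixed partition $\pi$ that has two blocks of size at least two, or has a block of size at least three and some other block;
 \item the probability that the LERW between two given sites visits a third given site;
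 \item the expected length of the LERW between two given sites;
 \item the expected number of grains in the stationary Abelian sandpile with a given sink.
\end{enumerate}
For every partition not listed in the first item, $Z_\G(\pi)$ is computable in polynomial time for all graphs.
\end{corollary}

\subsection{Discussion of the results}

The first item of the corollary covers watermelons with any fixed number $k\geqslant2$ of legs. Their probability is normalized by a determinant, so it is hard too. Thus the geometric restrictions in~\cite{Fomin,KW11,NP} cannot simply be removed: unless $\sP$ is computable in polynomial time, no efficient formula covers all graphs. For unicycles the transition is sharp in the number of layers, since one layer is easy by~\cite{LC83}.

The closest hardness results known to us involve an unbounded number of cycles. This is so for the reliability polynomial~\cite{PB} and for the values $T(1,y)$, $y\neq1$~\cite{JVW}. It is also so for the theorem of Gim\'enez and Noy~\cite{GN} on spanning subgraphs with one cycle in each of arbitrarily many components. We are not aware of an earlier hardness result for a fixed number of cycles, or for undirected forests with a fixed number of terminals.

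Several ingredients have appeared before. The algebra of Section~\ref{sec:algebra} is the graded M\"obius algebra of the partition lattice, see e.g.~\cite{HW}. The seven-term combination~\eqref{eq:fourpoint} is the uncrossing rule of Kenyon and Wilson~\cite{KW11}, and it occurs as a relation in the fermionic algebra of Caracciolo, Sokal and Sportiello~\cite{CSS}. The first part of Theorem~\ref{th:dichotomy} is close to these works, and Lemma~\ref{lem:affine} is a version of the classical description of null Lagrangians~\cite{BCO}. Our main contribution is the second part.

The recursion in Lemma~\ref{lem:network} is that of the Martin invariant of four-regular graphs, studied by Panzer and Yeats~\cite{PY}. The strategy of isolating one large pattern with a non-zero coefficient is in the spirit of the work of Curticapean, Dell and Marx~\cite{CDM,Curticapean}. Testing a permutation matrix by one pass along its rows and one along its columns is a standard device from branching programs. The removal of weights by subdivision and interpolation follows~\cite{JVW}.

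\section{Kirchhoff theorem and the algebra of forests}\label{sec:kirchhoff}

\subsection{Matrix tree theorem}

For $u\neq v$, the entry $\Delta_{uv}$ of the Laplacian is minus the total weight of the edges between $u$ and $v$. The diagonal entries make all row sums zero. An empty determinant equals $1$.

\begin{theorem}[All-minors matrix tree theorem,~\cite{Chaiken}]\label{th:allminors}
Let $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ be sets of terminals, not necessarily disjoint. Then
\[
 \Delta(I,J)=(-1)^{\sum_l(i_l+j_l)}\sum_F\sgn(\sigma_F)\,W(F).
\]
The sum is over the spanning forests in which every component contains exactly one vertex of $I$ and exactly one vertex of $J$. The permutation $\sigma_F$ is defined by requiring that $i_l$ and $j_{\sigma_F(l)}$ lie in the same component.
\end{theorem}

Both the condition on $F$ and its sign depend only on the partition of the terminals. This defines the observable $\varphi_{I,J}$.

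\subsection{The algebra of forests}\label{sec:algebra}

For a finite set $V$, let $\A(V)$ be the space of formal linear combinations of its partitions. The coefficients may be numbers or polynomials in the weights. The \emph{rank} $\rk\pi$ is $|V|$ minus the number of blocks. Let $\pi\vee\sigma$ be the finest common coarsening of $\pi$ and $\sigma$, and put
\[
 \pi\cdot\sigma=\begin{cases}\pi\vee\sigma&\text{if }\rk(\pi\vee\sigma)=\rk\pi+\rk\sigma,\\0&\text{otherwise.}\end{cases}
\]
Since the rank is subadditive, a product of several partitions, however bracketed, is their join when the ranks add up and is zero otherwise. So $\A(V)$ is a commutative associative algebra graded by rank. Its unit is the partition into singletons. For $V'\subseteq V$ we embed $\A(V')$ in $\A(V)$ by adding singletons.

Let $f_{uv}$ be the partition whose only non-singleton block is $\{u,v\}$, and put $f_{uu}=0$. For an edge $e$ with ends $u,v$, write $f_e=f_{uv}$. Then $\prod_{e\in F}f_e$ is the partition into the components of $F$ if $F$ is a forest, and is zero otherwise. In particular, $f_e^2=0$, and $f_{uvz}:=f_{uv}f_{vz}$ is symmetric in its indices.

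For $z\in V$, define a linear map $\D_z:\A(V)\to\A(V\setminus z)$. It sends a partition to zero if $z$ is a singleton, and otherwise it erases $z$ from its block. These maps commute and lower the rank by one. We write $\D_X=\prod_{z\in X}\D_z$. They obey two rules.
\begin{itemize}
 \item If $P\in\A(V\setminus z)$, then $\D_z(PQ)=P\,\D_zQ$. Indeed, let $P$ and $Q$ be partitions. If $z$ is a singleton of $Q$, both sides vanish. Otherwise, erasing $z$ commutes with the join and lowers the ranks of both $Q$ and $P\vee Q$ by one.
 \item If $u\neq z$ and $Q$ is a polynomial in the $f$'s, then $\D_z(f_{zu}Q)$ is obtained from $Q$ by replacing the index $z$ with $u$. For a monomial, this says that an edge set together with an extra edge $zu$ is a forest exactly when it is a forest after identifying $z$ with $u$.
\end{itemize}

The map $\D_X$ kills precisely the partitions that have a block inside $X$. Therefore all partition functions of $\G$ are collected in its \emph{signature}
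\begin{equation}\label{eq:signature}
 \mathbf{Z}_\G:=\sum_\pi Z_\G(\pi)\,\pi=\D_{V\setminus[m]}\prod_{e\in E}\big(1+w(e)f_e\big).
\end{equation}
Extending $\varphi$ linearly, we have $Z_\G(\varphi)=\varphi(\mathbf{Z}_\G)$.

The central object is the rank-two element
\begin{equation}\label{eq:R}
 R_{abcd}=f_{ab}f_{cd}+f_{ac}f_{bd}+f_{ad}f_{bc}-f_{abc}-f_{abd}-f_{acd}-f_{bcd}.
\end{equation}
It is symmetric in its indices. It vanishes when two of them coincide, since $R_{abca}=2f_{abc}-2f_{abc}$.

\begin{lemma}\label{lem:local}
For distinct $a,b,c,d$, we have $f_{ab}R_{abcd}=0$ and $\D_dR_{abcd}=0$.
\end{lemma}
\begin{proof}
Let $\omega=f_{ab}f_{bc}f_{cd}$. Multiplied by $f_{ab}$, the seven terms of~\eqref{eq:R} become
\[
 0+\omega+\omega-0-0-\omega-\omega .
\]
Under $\D_d$, they become
\[
 f_{ab}+f_{ac}+f_{bc}-0-f_{ab}-f_{ac}-f_{bc}.\qedhere
\]
\end{proof}

If $a$ and $b$ share a block of $\pi$, then $\pi$ is divisible by $f_{ab}$, and so $\pi R_{abcd}=0$. If $a,b,c,d$ lie in four different blocks, then $\varphi(\pi R_{abcd})$ is the difference of the two sides of~\eqref{eq:fourpoint}. Hence the four-point relations are equivalent to
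\begin{equation}\label{eq:ideal}
 \varphi(PR_{abcd})=0\qquad\text{for all }P\in\A([m])\text{ and }a,b,c,d\in[m].
\end{equation}

\subsection{Rank-one perturbations}

Every minor of $Q+tuu^{\mathsf T}$ is affine in $t$. With $u=(1,\dots,1)^{\mathsf T}$, this is the property used in~\cite{NP}. We need its converse.

\begin{lemma}\label{lem:affine}
Let $P$ be a polynomial function on the complex symmetric $r\times r$ matrices. If $P(Q+tuu^{\mathsf T})$ is affine in $t$ for all $Q$ and all $u\in\mathbb{C}^r$, then $P$ is a linear combination of minors of $Q$, the empty minor included.
\end{lemma}
\begin{proof}
The polynomials with this property and of bounded degree form a finite-dimensional rational representation of $GL_r(\mathbb{C})$, acting through $Q\mapsto gQg^{\mathsf T}$. By complete reducibility and the theorem of the highest weight~\cite{GW}, this space is spanned by the translates of the common eigenvectors of the lower triangular matrices. Such eigenvectors are fixed by the unipotent lower triangular matrices. The span of the minors is invariant by the Cauchy--Binet formula, so it suffices to consider one eigenvector $P$.

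Let $\delta_j$ be the $j$-th leading principal minor of $Q$. If all $\delta_j$ are non-zero, then
\[
 Q=L\,\mathrm{diag}(\delta_1,\delta_2/\delta_1,\dots,\delta_r/\delta_{r-1})\,L^{\mathsf T}
\]
with $L$ unipotent and lower triangular. The restriction of $P$ to diagonal matrices is an eigenvector of the diagonal subgroup, hence a monomial. Consequently, $P=\kappa\prod_j\delta_j^{a_j}$ with $\kappa\neq0$ and integers $a_j$.

Now add $t$ to all entries of the identity matrix. On this matrix $P$ takes the value
\[
 \kappa\prod_{j=1}^r(1+jt)^{a_j}.
\]
This function is affine in $t$ only if all $a_j\geqslant0$ and $\sum_ja_j\leqslant1$. So $P$ is a constant or a multiple of some $\delta_j$.
\end{proof}

\begin{proposition}\label{prop:determinantal}
An observable is determinantal if and only if it satisfies~\eqref{eq:ideal}.
\end{proposition}
\begin{proof}
Let $K$ be the complete graph on $[m]$ with variable weights $w_{ij}$. Since $f_{ij}^2=0$,
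\[
 Z_K(\varphi)=\varphi(e^{q}),\qquad q=\sum_{i<j}w_{ij}f_{ij}.
\]
The polynomials $Z_K(\pi)$ are non-zero and share no monomials, so $Z_K(\varphi)$ determines $\varphi$.

Let $u\in\mathbb{C}^m$ have zero sum. Adding $tuu^{\mathsf T}$ to the Laplacian of $K$ replaces $q$ with $q-tq_u$, where $q_u=\sum_{i<j}u_iu_jf_{ij}$. In $q_u^2/2$, pairs of disjoint edges contribute the terms $u_au_bu_cu_d\,f_{ab}f_{cd}$. Pairs of edges inside a triple $\{a,b,c\}$ contribute
\[
 u_au_bu_c(u_a+u_b+u_c)f_{abc}=-\sum_{d\notin\{a,b,c\}}u_au_bu_cu_d\,f_{abc}.
\]
Therefore
\begin{equation}\label{eq:square}
 \tfrac12\,q_u^2=\sum_{a<b<c<d}u_au_bu_cu_d\,R_{abcd}.
\end{equation}

Suppose that $\varphi$ is determinantal. Then $\varphi(e^qe^{-tq_u})$ is affine in $t$. Let $u$ equal $1,1,-1,-1$ at $a,b,c,d$ and zero elsewhere. The coefficient of $t^2$ gives $\varphi(e^qR_{abcd})=0$. Comparing coefficients of the monomials in the $w_{ij}$, we obtain~\eqref{eq:ideal}.

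Conversely, suppose that~\eqref{eq:ideal} holds. By~\eqref{eq:square}, $\varphi(e^qe^{-tq_u})$ is affine in $t$ for every $u$ with zero sum. Let $Q$ be the Laplacian of $K$ without its last row and column. The map $w\mapsto Q$ is a linear bijection onto the symmetric matrices of size $m-1$, and $u_1,\dots,u_{m-1}$ are arbitrary. By Lemma~\ref{lem:affine}, $Z_K(\varphi)$ is a linear combination of minors of $Q$, each of which has the form $Z_K(\varphi_{I,J})$. Hence $\varphi$ is the same combination of the $\varphi_{I,J}$. The coefficients can be chosen rational, because all these observables are rational.
\end{proof}

\section{Evaluating the permanent}\label{sec:permanent}

By~\eqref{eq:square}, the element $R$ is the quadratic term that no determinant can see. In this section we realize it by a small graph, evaluate networks of its copies, and use them to encode the permanent. Negative weights are allowed for the moment.

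\begin{lemma}\label{lem:gadget}
Join the terminals $a,b,c,d$ to one inner vertex by edges of weight $4t$, and to each other by edges of weight $-t$. The signature of this graph is $16t\,(1-t^2R_{abcd})$.
\end{lemma}
\begin{proof}
Let $S_2$ be the sum of the six elements $f_{uv}$, and $S_3$ the sum of the four elements $f_{uvz}$. Let $S_{22}$ be the sum of the three pairings, and $\omega$ the one-block partition. Thus $R_{abcd}=S_{22}-S_3$. Listing forests, we find that the complete graph on $a,b,c,d$ with weights $t$ has signature
\[
 K(t)=1+tS_2+t^2(S_{22}+3S_3)+16t^3\omega .
\]
The star has signature
\[
 16t+16t^2S_2+64t^3S_3+256t^4\omega=16t\,\big(K(t)-t^2R_{abcd}\big).
\]
We multiply the latter by $K(-t)$. Since $(1+tf_e)(1-tf_e)=1$, we have $K(t)K(-t)=1$. By Lemma~\ref{lem:local}, $R_{abcd}K(-t)=R_{abcd}$.
\end{proof}

A \emph{network} is a list of $p\geqslant2$ quadruples of sites $\tau_1,\dots,\tau_p$ with the following properties. The terminals $a,c$ occur only in $\tau_1$, and the terminals $b,d$ only in $\tau_p$, once each. Every other site occurs exactly twice in the list. If $X$ is the set of these other sites, the \emph{value} of the network is
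\[
 \Omega=\D_X\prod_{l=1}^pR_{\tau_l}.
\]

We need the following example. Take $p$ cells and two strands, one from $a$ to $b$ and one from $c$ to $d$. Each strand visits every cell once, starting with cell $1$ and ending with cell $p$. The two orders are otherwise arbitrary. A piece of a strand between consecutive cells is a \emph{link}. Put one site on each link, and let $\tau_l$ consist of the four sites adjacent to cell $l$, terminals included. We call this a \emph{two-strand network}.

\begin{lemma}\label{lem:network}
The value of any network is $\mu R_{abcd}$ with an integer $\mu\geqslant0$. For a two-strand network, $\mu>0$.
\end{lemma}
\begin{proof}
We use induction on $p$. If some quadruple contains a repeated site, then $\Omega=0$. This does not happen in a two-strand network. Assume from now on that there is no such repetition.

For $p=2$, we have $\Omega=\D_y\D_z(R_{acyz}R_{yzbd})$. Expand the second factor by~\eqref{eq:R} and apply Lemma~\ref{lem:local}. The three terms divisible by $f_{yz}$ vanish. The terms $f_{ybd}$ and $f_{zbd}$ are killed by $\D_z$ and $\D_y$, respectively. Each of $f_{yb}f_{zd}$ and $f_{yd}f_{zb}$ gives $R_{abcd}$ by the substitution rule. So $\mu=2$.

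For $p>2$, let $\tau_2=\{u,v,y,z\}$ and expand $R_{\tau_2}$. In the term containing $f_{uvy}$, the site $z$ occurs in only one factor $R_{\tau_l}$, so $\D_z$ kills this term. The other three negative terms vanish in the same way. In the term containing $f_{uv}f_{yz}$, the map $\D_v\D_z$ replaces $v$ with $u$ and $z$ with $y$. This leaves a network of $p-1$ quadruples, and so do the other two pairings. Thus $\Omega$ is the sum of the values of three smaller networks, which proves the first claim.

In a two-strand network, one of the three pairings joins the two links of each strand at cell $2$. It produces a two-strand network again, so its contribution to $\mu$ is positive.
\end{proof}

We now let the strands carry information. Let $\alpha=(\alpha_{ij})$ be an $n\times n$ matrix with entries $0$ and $1$, where $n\geqslant2$. The cells are the pairs $(i,j)$. The first strand reads them row by row, and the second column by column. Both start at $(1,1)$ and end at $(n,n)$. Let $\mu_n>0$ be the integer that Lemma~\ref{lem:network} assigns to this two-strand network.

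Instead of one site on each link, we use the following sites.
\begin{itemize}
 \item The link of the first strand from $(i,j)$ to $(i,j+1)$, where $1\leqslant j<n$, carries two sites $x^0_{i,j}$ and $x^1_{i,j}$. The link from row $i$ to row $i+1$ carries one site with two names, $x^1_{i,n}=x^0_{i+1,0}$. We set $x^0_{1,0}=a$ and $x^1_{n,n}=b$.
 \item The link of the second strand from $(i,j)$ to $(i+1,j)$, where $1\leqslant i<n$, carries two sites $y^0_{i,j}$ and $y^1_{i,j}$. The link from column $j$ to column $j+1$ carries one site $y^1_{n,j}=y^0_{0,j+1}$. We set $y^0_{0,1}=c$ and $y^1_{n,n}=d$.
\end{itemize}
A \emph{tile} at the cell $(i,j)$ is a quadruple
\[
 \big\{x^{r}_{i,j-1},\;x^{r+\varepsilon}_{i,j},\;y^{s}_{i-1,j},\;y^{s+\varepsilon}_{i,j}\big\},
 \qquad r,s,\varepsilon\in\{0,1\},\quad\varepsilon\leqslant\alpha_{ij},
\]
in which all four symbols are defined. A \emph{tiling} is a choice of one tile at every cell such that the two tiles adjacent to any link use the same site of it.

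In a tiling, the upper indices are the partial row and column sums of the matrix of the chosen numbers $\varepsilon$. These sums start at $0$ and end at $1$. Hence tilings correspond bijectively to the permutation matrices bounded entrywise by $\alpha$, and there are $\per\alpha$ of them.

Let $X$ be the set of all sites other than $a,b,c,d$, and let $M\leqslant5n^2$ be the number of tiles. Define a graph $\G_\alpha$ with terminals $a,b,c,d,\partial$, where $\partial$ is a new vertex. Join every site of $X$ to $\partial$ by an edge of weight $1$. Attach to every tile its own copy of the graph from Lemma~\ref{lem:gadget}.

\begin{proposition}\label{prop:permanent}
The coefficient of $t^{M+2n^2}$ in $Z_{\G_\alpha}(ab|cd|\partial)$ equals $(-1)^n16^M\mu_n\per\alpha$.
\end{proposition}
\begin{proof}
By~\eqref{eq:signature} and Lemma~\ref{lem:gadget},
\[
 \mathbf{Z}_{\G_\alpha}=(16t)^M\,\D_X\Big[\prod_{z\in X}(1+f_{z\partial})\prod_{\text{tiles }\tau}(1-t^2R_\tau)\Big].
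\]
The coefficient of $t^{M+2n^2}$ is therefore $(-1)^n16^M$ times the sum of the terms
\begin{equation}\label{eq:term}
 \D_X\Big[\prod_{z\in Y}f_{z\partial}\prod_{\tau\in\mathcal{T}}R_\tau\Big]
\end{equation}
over all $Y\subseteq X$ and all sets $\mathcal{T}$ of $n^2$ tiles. Suppose that $ab|cd|\partial$ has a non-zero coefficient in~\eqref{eq:term}. Then three conditions hold.
\begin{itemize}
 \item The rank $|Y|+2n^2-|X|$ equals $2$, that is, $|X\setminus Y|=2n^2-2$.
 \item Every $z\in X\setminus Y$ lies in at least two tiles of $\mathcal{T}$, because $\D_z1=0$ and $\D_zR_\tau=0$.
 \item Each of $a,b,c,d$ lies in at least one tile of $\mathcal{T}$, because it is not a singleton.
\end{itemize}
These conditions require $2(2n^2-2)+4=4n^2$ incidences between sites and tiles of $\mathcal{T}$. This is the total number of incidences, so all the bounds are attained. Each of $a,b,c,d$ lies in exactly one tile, each site of $X\setminus Y$ in exactly two, and each site of $Y$ in none.

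Every tile at $(1,1)$ contains $a$, so $\mathcal{T}$ has exactly one tile there. Next consider a link of the first strand. Every tile at either adjacent cell contains exactly one site of this link, and no other tile contains any. Each of these sites is used zero or two times. Hence the numbers of tiles of $\mathcal{T}$ at the two cells have the same parity. Following the strand, we see that $\mathcal{T}$ has an odd number of tiles at every cell. As $|\mathcal{T}|=n^2$, this number is one. No site of $X$ is used exactly once, so $\mathcal{T}$ is a tiling, and $Y$ is the set of its unused sites.

Conversely, take a tiling $\mathcal{T}$ and this set $Y$. Each unused site gives a factor $\D_zf_{z\partial}=1$. Up to the names of the sites, what remains of~\eqref{eq:term} is the value $\mu_nR_{abcd}$ of our two-strand network. Its coefficient at $ab|cd|\partial$ is $\mu_n$. Summing over the $\per\alpha$ tilings finishes the proof.
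\end{proof}

\begin{corollary}\label{cor:twolegs}
It is $\sP$-hard to compute the polynomial $Z_\HH(12|34)$ for graphs $\HH$ with four terminals and weights in $\{1,4t,-t\}$.
\end{corollary}
\begin{proof}
Let $\G$ have terminals $a,b,c,d,\partial$. Write $\G/uv$ for the graph obtained by identifying $u$ with $v$ and deleting loops. Undoing the identification gives
\begin{align*}
 Z_{\G/a\partial}(ab|cd)&=Z_\G(ab|cd|\partial)+Z_\G(b\partial|cd|a),\\
 Z_{\G/b\partial}(ab|cd)&=Z_\G(ab|cd|\partial)+Z_\G(a\partial|cd|b),\\
 Z_{\G/ab}(a\partial|cd)&=Z_\G(a\partial|cd|b)+Z_\G(b\partial|cd|a).
\end{align*}
So three four-terminal evaluations determine $Z_\G(ab|cd|\partial)$. By Proposition~\ref{prop:permanent}, we can then compute $\mu_n\per\alpha$ for any $\alpha$. The identity matrix gives $\mu_n$, which is non-zero, and division gives $\per\alpha$. By Valiant's theorem~\cite{Valiant}, the permanent of a $0$--$1$ matrix is $\sP$-hard.
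\end{proof}

\section{Hardness on the two-layer lattice}\label{sec:hardness}

We first pass from weighted graphs to two-layer graphs, and then prove the statements of Section~\ref{sec:results}.

\subsection{Removing the weights}

\begin{lemma}\label{lem:layout}
Let $\G=(V,E)$ be connected, with maximum degree at most three. Replace each edge $e$ with a path of even length $L_e\geqslant6|V|+2|E|+4$ and unit weights. The result can be drawn as a two-layer graph, in time polynomial in its size.
\end{lemma}
\begin{proof}
Put the $i$-th vertex at $(6i,0,0)$. Give its incident edges different columns $x\in\{6i-2,6i,6i+2\}$, and join the points $(x,0,0)$ in use to the vertex along the first axis. If the $j$-th edge, $j\geqslant1$, has columns $x<x'$, draw it by straight segments through the points
\begin{gather*}
 (x,0,0),\quad(x,j,0),\quad(x,j,1),\quad(x'-1,j,1),\\
 (x'-1,j,0),\quad(x'-1,j+h,0),\quad(x',j+h,0),\quad(x',0,0),
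\end{gather*}
where $h\geqslant0$. Different edges use different rows of the upper layer. Away from the first axis, they also use different columns of the lower layer. So they meet only at common ends. For $h=0$ the total length is even and at most $6|V|+2|E|+4$, and each unit of $h$ adds two to it.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\Phi_\G$ be either $U_\G$ or $Z_\G(\varphi)$ for a fixed observable $\varphi$. Fix $k$, and suppose that every edge of $\G$ has one of the variable weights $w_1,\dots,w_k$. Then the polynomial $\Phi_\G$ can be computed in polynomial time from the values of $\Phi$ on two-layer graphs whose terminals, if any, have degree one.
\end{lemma}
\begin{proof}
We may assume $|V|\geqslant2$. First make $\G$ connected by adding edges with a new variable weight, which is set to zero at the end.

Next replace every vertex $v$ with a path on $\deg v+1$ vertices. The first vertex of the path carries no old edge, and it becomes the terminal if $v$ was one. Each of the other vertices carries one old edge. Give all edges of these paths another new weight $s$. The subgraphs containing all of them correspond, by contraction, to the subgraphs of $\G$, with the same connections and the same number of independent cycles. Hence the old polynomial is a coefficient of a power of $s$ in the new one.

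We may thus assume that $\G$ is connected, that its degrees are at most three, and that its terminals have degree one. The number of variables is now at most $k+2$. Replace each edge of weight $w_l$ with a path of $L_l$ unit edges, and call the result $\G'$. A subgraph counted by $\Phi_{\G'}$ contains either the whole path or all but one of its $L_l$ edges. Therefore
\[
 \Phi_{\G'}=\Phi_\G\big|_{w_l=1/L_l}\cdot\prod_lL_l^{\,n_l},
\]
where $n_l$ is the number of edges of weight $w_l$. Let each $L_l$ run over the first $|E|+1$ even integers allowed by Lemma~\ref{lem:layout}. This gives polynomially many two-layer graphs of polynomial size. Since $\Phi_\G$ has degree at most $|E|$ in each variable, interpolation recovers it.
\end{proof}

\subsection{Forests}

The first part of Theorem~\ref{th:dichotomy} follows from Proposition~\ref{prop:determinantal}, because a determinantal observable is evaluated by a fixed number of determinants.

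For the second part, renumber the terminals so that
\[
 \gamma:=\varphi(\rho R_{1234})\neq0
\]
for some partition $\rho$ of $[m]$. Define an observable on four terminals by $\psi(P)=\varphi(\rho P)$. Let $\chi$ be the indicator of the partition $12|34$. Then $\psi-\gamma\chi$ vanishes on $R_{1234}$. For four terminals this is the only four-point relation, so $\psi-\gamma\chi$ is determinantal. Thus, in the identity
\begin{equation}\label{eq:reduce}
 \gamma\,Z_\HH(12|34)=Z_\HH(\psi)-Z_\HH(\psi-\gamma\chi),
\end{equation}
the last term is computable in polynomial time for the graphs $\HH$ of Corollary~\ref{cor:twolegs}.

Choose a forest $F$ on $[m]$ whose components form $\rho$. Add to $\HH$ new terminals $5,\dots,m$ and the edges of $F$, each with weight $s$. The resulting graph $\G$ has signature $\mathbf{Z}_\HH\prod_{e\in F}(1+sf_e)$. Hence the coefficient of $s^{|F|}$ in $Z_\G(\varphi)$ is
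\[
 \varphi(\rho\,\mathbf{Z}_\HH)=Z_\HH(\psi).
\]
The graph $\G$ has at most four different weights. By Lemma~\ref{lem:weights}, the values of $\varphi$ on two-layer graphs with terminals of degree one give $Z_\G(\varphi)$ in polynomial time. By~\eqref{eq:reduce}, they then give $Z_\HH(12|34)$. Together with Corollary~\ref{cor:twolegs}, this proves Theorem~\ref{th:dichotomy}.

\subsection{Unicycles}

Let $\HH=(V,E)$ have unit weights and terminals $1,2,3,4$. Write $R_{1234}=\sum_\sigma\epsilon_\sigma\sigma$, where $\sigma$ runs over the seven partitions with two blocks. Here $\epsilon_\sigma=1$ for the three pairings and $\epsilon_\sigma=-1$ for the other four. For each $\sigma$, add to $\HH$ two edges of weight $s$ that form a forest on the terminals with components $\sigma$. Let $U_\sigma$ be the coefficient of $s^2$ in the total weight of the unicycles of the new graph. We claim that
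\begin{equation}\label{eq:unicycles}
 \sum_\sigma\epsilon_\sigma U_\sigma=-2\big(Z_\HH(12|34)+Z_\HH(13|24)+Z_\HH(14|23)\big).
\end{equation}

Indeed, $U_\sigma$ counts the sets $S\subseteq E$ of $|V|-2$ edges such that every component of $(V,S)$ contains a terminal and $\pi\vee\sigma$ has one block, where $\pi$ is the partition of the terminals by these components. Such a partition $\pi$ has two or three blocks.

If it has three blocks, say $\pi=12|3|4$, then the admissible $\sigma$ are $13|24$, $14|23$, $134|2$ and $234|1$. Their signs cancel. If it has two blocks, then $S$ is a forest, and $\sigma$ is admissible exactly when $\sigma\neq\pi$. The signs then add up to $-1-\epsilon_\pi$, which is $-2$ for a pairing and $0$ otherwise. This proves~\eqref{eq:unicycles}.

The observable on the right of~\eqref{eq:unicycles} takes the value $-6$ on $R_{1234}$, so it is $\sP$-hard by Theorem~\ref{th:dichotomy}. By Lemma~\ref{lem:weights}, the left side can be computed from the numbers of unicycles in two-layer graphs. Hence these numbers are $\sP$-hard.

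We turn to $N_{p,q}$. The polynomial~\eqref{eq:tutte} is multiplicative when two graphs are glued at one vertex. It equals $1+x$ for an edge and $3+3x+x^2+y$ for a triangle. Let $\G'$ and $\G''$ be obtained by gluing an edge and a triangle, respectively, to a vertex of $\G$. For $p,q\geqslant1$,
\[
 N_{p-1,q}(\G)=N_{p,q}(\G')-N_{p,q}(\G),\qquad
 N_{0,q-1}(\G)=N_{0,q}(\G'')-3N_{0,q}(\G).
\]
Iterating, we reduce $N_{0,1}$ to any fixed $N_{p,q}$ with $q\geqslant1$, within simple connected graphs. All these counting problems belong to $\sP$, so Theorem~\ref{th:unicycles} is proved.

\subsection{Watermelons, LERW and sandpiles}

The seven partitions in a relation~\eqref{eq:fourpoint} are distinct. So the indicator of $\pi$ violates some relation exactly when $\pi$ occurs in one. It occurs on the left if it has two blocks of size at least two. It occurs on the right if it has a block of size at least three and some other block. By Theorem~\ref{th:dichotomy}, this gives the first item and the last sentence of Corollary~\ref{cor:applications}.

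For the next two items we use Pemantle's theorem~\cite{Pemantle}: the loop erasure of the simple random walk from one site, stopped on hitting another, has the law of the path between them in the uniform spanning tree. Let $\HH$ be a two-layer graph with terminals $1,2,3,4$ of degree one. The number
\[
 Z=Z_\HH(13|24)+Z_\HH(14|23)
\]
is $\sP$-hard by Theorem~\ref{th:dichotomy}. Form three graphs from $\HH$ by joining $3$ and $4$: by an edge in $\G_0$, by a path through a new vertex $v$ in $\G_1$, and by two such paths in $\G_2$.

In $\G_1$, the tree path from $1$ to $2$ visits $v$ with probability $Z/N_{0,0}(\G_1)$. The denominator is a determinant, so this probability is hard.

In $\G_0$, the tree path from $1$ to $2$ uses the new edge with probability $Z/N_{0,0}(\G_0)$. Each spanning tree of $\G_0$ corresponds to exactly four spanning trees of $\G_2$ with the same edges in $\HH$, whether or not it contains the new edge. Under this correspondence, the path becomes longer by one exactly when it uses that edge. So the expected lengths in $\G_2$ and $\G_0$ differ by $Z/N_{0,0}(\G_0)$, and the expected length is hard.

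All three graphs have degrees at most three. Replacing every edge with a path of the same length $L$ preserves the probability of visiting $v$ and multiplies the expected length by $L$. By Lemma~\ref{lem:layout}, both problems are therefore hard for two-layer graphs.

Finally, consider the sandpile on a connected graph $\G$ with sink $\partial$ and heights $0\leqslant\eta(v)<\deg v$ at $v\neq\partial$. Its stationary measure is uniform on the recurrent configurations. Writing $|\eta|$ for the number of grains, Merino's theorem~\cite{Merino} states that
\[
 \sum_{\eta\text{ recurrent}}y^{|\eta|-|E|+\deg\partial}=T_\G(1,y).
\]
Differentiation at $y=1$ gives
\[
 \mathbb{E}|\eta|=|E|-\deg\partial+\frac{N_{0,1}(\G)}{N_{0,0}(\G)}.
\]
So the last item follows from Theorem~\ref{th:unicycles}, and Corollary~\ref{cor:applications} is proved.

\begin{remark}
The graph of Lemma~\ref{lem:gadget} is $K_5$, so the construction leaves the planar setting of~\cite{KW11,NP} at its first step. Our results concern exact evaluation on finite graphs given as input. They do not exclude efficient approximation, or closed formulas for particular non-planar lattices such as $\mathbb{Z}^3$.
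\end{remark}

\end{document}
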